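\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\NEXP}{\ensuremath{\mathrm{NEXP}}}
\newcommand{\cETR}{\ensuremath{\exists\RR}}
\newcommand{\MAR}{\ensuremath{\mathrm{MA}\exists\RR}}
\newcommand{\Nout}{\operatorname{N}^+}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Jn}{Join}
\DeclareMathOperator{\Fan}{Fan}
\DeclareMathOperator{\Slice}{Slice}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\MAR-Completeness and \NEXP-Hardness of Nash Equilibria in Perfect Information Acyclic Games}
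\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether a perfect information game on a directed acyclic graph has a Nash equilibrium, in unrestricted strategies, that meets given payoff demands. This answers a question of Hansen and S{\o}lvsten. The problem is complete for the class \MAR, given by alternating real existential quantifiers with Boolean universal quantifiers. It is \NEXP-hard, and hence provably outside \NP, already for three players and without chance nodes. For two players it is \PSPACE-complete, and solvable in polynomial time without chance nodes. The results extend to subgame perfect equilibria, where our proof of \NEXP-hardness uses four players. If simultaneous moves and chance nodes are allowed, two players suffice for \NEXP-hardness under both equilibrium notions.
\end{abstract}

\section{Introduction}

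A finite game of perfect information always has a Nash equilibrium (NE), and backward induction finds one efficiently. The game may have many other NE, however, and the one found may be poor for everybody. This motivates the \emph{payoff demand problem}: does the game have a NE that gives each player at least a prescribed payoff? For games in strategic form, Gilboa and Zemel~\cite{GZ} proved this problem \NP-complete for two players, and Garg et al.~\cite{GMVY} proved it \cETR-complete for three.

Littman et al.~\cite{LRTZ} considered two-player games on trees. They computed the set of subgame perfect equilibrium (SPE) payoffs in polynomial time for deterministic games, and proved \NP-hardness in the presence of chance nodes. For games on graphs with cycles, Ummels and Wojtczak~\cite{UW1,UW2} proved undecidability with 10 players, and with 14 players for deterministic games.

Between these two models lie the \emph{acyclic games}, in which play is finite but a position may be reached in several ways. Hansen and S{\o}lvsten~\cite{HS} proved that the payoff demand problem for acyclic games is \cETR-complete for \emph{stationary} strategies, using seven players, or thirteen without chance nodes. They closed their paper by asking for the precise complexity when strategies are unrestricted. Later work has considered approximate versions. Asadi et al.~\cite{ABCT} treat stationary $\varepsilon$-NE, and Brice et al.~\cite{BHT} treat unrestricted $\varepsilon$-NE of stopping games, giving an exponential time algorithm and a \PSPACE\ lower bound. To our knowledge, no lower bound beyond \PSPACE\ was known for the exact problem on acyclic games, for any number of players.

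Our first result answers the question of Hansen and S{\o}lvsten. The problem is polynomial time equivalent to deciding sentences over the reals whose existential quantifiers range over $\RR$ and whose universal quantifiers range over $\{0,1\}$. Such \emph{mixed alternation} was studied in the Blum-Shub-Smale model by Cucker and Briquel~\cite{CB} (see also~\cite{CN}), and following them we call the resulting class \MAR. The result holds for both NE and SPE, and for deterministic games.

Our second result is that the problem is \NEXP-hard for deterministic acyclic games with just three players. It is even \NEXP-hard to tell whether the best NE payoff of one player is close to~0 or close to~1. The games are given explicitly, and all plays have polynomial length. One might therefore expect a polynomial space algorithm that explores one play at a time, remembering only the payoffs promised to the players. The obstacle is that a promised payoff may need exponentially many bits, and we show that three randomizing players can carry out exact arithmetic on such numbers. By the nondeterministic time hierarchy theorem the problem is not in \NP, so its intractability rests on no complexity assumption.

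Three is the right number of players. For two players we prove \PSPACE-completeness, and for deterministic games the method of Littman et al.\ runs in polynomial time. Thus a third player takes deterministic games from polynomial time to \NEXP-hardness. Finally, we show that with simultaneous moves, that is, for finite-horizon stochastic games in the usual sense, the problem is \NEXP-hard for two players.

The reduction of Hansen and S{\o}lvsten uses a shared node as a shared \emph{variable}, which relies on stationarity. We instead use a shared node as a shared \emph{set} of payoffs, from which each history selects its own element. The recursive description of these sets is that of Littman et al., and the use of threats by players with opposite interests to enforce equalities comes from~\cite{UW2,HS}. Our three-player reduction passes through circuits over sets of numbers. McKenzie and Wagner~\cite{MW} and Travers~\cite{Tr} proved \NEXP-completeness for such circuits with product gates. Our circuits have no product gates and must keep all numbers of moderate magnitude, so we give a separate hardness proof.

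\section{Preliminaries}

We write $e_i$ for the $i$th unit vector and $[a,b]$ for the line segment between points $a$ and~$b$. Arithmetic on sets is elementwise, so that $S+T=\{a+b\mid a\in S,\ b\in T\}$ and $1/S=\{1/a\mid a\in S\}$. Numbers in inputs are rational and written in binary, unless stated otherwise.

\subsection{Perfect Information Acyclic Games}

An $m$-player \emph{acyclic game} is played on a finite directed acyclic graph with node set $V$, starting from an initial node. Let $\Nout(v)$ be the set of successors of~$v$. Each sink $v$ is a \emph{terminal} and has a reward vector $u(v)\in\QQ^m$. Every other node belongs to one of the players, or is a \emph{chance node} with a distribution $\pi_v$ of full support on $\Nout(v)$. A game without chance nodes is \emph{deterministic}. Parallel arcs can be simulated by subdividing them.

A strategy of Player~$i$ maps each history that ends in one of her nodes $v$ to a distribution on $\Nout(v)$. A strategy profile $\tau$ has an expected reward vector $U(\tau)$, its payoff. It is a NE if no player gains by changing her own strategy, and a SPE if it induces a NE after every history. The \emph{payoff demand problem} for NE (SPE) asks, given a game and $L\in\QQ^m$, whether some NE (SPE) $\tau$ has $U(\tau)\geq L$. Every play ends in a terminal, so increasing affine transformations of the rewards preserve equilibria. All our results therefore hold for rewards in $[0,1]$.

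\subsection{Sets of Equilibrium Payoffs}

Fix one of the two equilibrium notions, and let $E(v)$ be the set of equilibrium payoffs of the game started in~$v$. We define the \emph{threat value} $\theta_i(v)$ as follows. For NE it is the payoff that Player~$i$ can guarantee from $v$ against all other players, which is computed by backward induction. For SPE it is $\min\{x_i\mid x\in E(v)\}$. The following lemma is standard (cf.~\cite{LRTZ}).

\begin{lemma}\label{LEM:rec}
The sets $E(v)$ are nonempty and compact. For a terminal $E(v)=\{u(v)\}$, and for a chance node $E(v)=\sum_w\pi_v(w)E(w)$. For a Player~$i$ node, $x\in E(v)$ if and only if
\begin{enumerate}
\item $x_i\geq\theta_i(w)$ for all $w\in\Nout(v)$, and
\item $x$ is a convex combination $\sum_{w\in W}\lambda_wx^w$, where $W\subseteq\Nout(v)$, $x^w\in E(w)$, and $x^w_i=x_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A profile from $v$ consists of a first move and a profile $\tau^w$ from each successor~$w$. Since strategies may depend on history, the $\tau^w$ can be chosen independently. Let $W$ be the set of successors entered with positive probability.

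The profile is a NE exactly when $\tau^w$ is a NE for all $w\in W$ and, if $v$ belongs to Player~$i$, she gets the same payoff $x_i$ in all of these and cannot get more than $x_i$ against any of the remaining $\tau^w$. The last requirement can be met, even by pure strategies, exactly when $\theta_i(w)\leq x_i$. The profile is a SPE exactly when all $\tau^w$ are SPE and the owner of $v$, if any, only enters successors that are best for her. In both cases $\theta_i(w)\leq x_i$ holds automatically for $w\in W$. Nonemptiness and compactness follow by induction.
\end{proof}

\subsection{Mixed Alternation over the Reals}

The class \cETR\ consists of the languages that reduce in polynomial time to the existential theory of the reals~\cite{SS}. A \emph{mixed sentence} has the form $Q_1x_1\cdots Q_nx_n:\varphi$, where each quantifier is either $\exists x_i\in\RR$ or $\forall x_i\in\{0,1\}$, and $\varphi$ is a Boolean combination of polynomial equations and inequalities with integer coefficients. We let \MAR\ be the class of languages with a polynomial time many-one reduction to the set of true mixed sentences.

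Expanding the universal quantifiers into conjunctions gives an existential sentence of exponential length. Hence \MAR\ is contained in succ-\cETR, the real analogue of \NEXP, which lies in $\mathrm{EXPSPACE}$~\cite{BDLZ}. Together with Theorems~\ref{THM:complete} and~\ref{THM:three} below this gives
\[
\NEXP\subseteq\MAR\subseteq\text{succ-}\cETR\subseteq\mathrm{EXPSPACE}\enspace .
\]
The same expansion shows that $\MAR=\NEXP$ if $\cETR=\NP$.

\section{\texorpdfstring{\MAR}{MA-ER}-Completeness of General NE}

\begin{theorem}\label{THM:complete}
The payoff demand problem for NE in acyclic games, with the number of players part of the input, is \MAR-complete. It remains so for deterministic games. Both statements also hold for SPE.
\end{theorem}

Our reductions to deterministic games are phrased in terms of two operations on subsets of $\RR^m$:
\begin{align*}
\Cut_{i,c}(A)&=\{a\in A\mid a_i\geq c\}\enspace,\\
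\Jn_i(A,B)&=A\cup B\cup\bigcup\{[a,b]\mid a\in A,\ b\in B,\ a_i=b_i\}\enspace .
\end{align*}
A \emph{payoff program} in dimension $m$ is a list of steps defining sets $P_1,\dots,P_s$. Each is a single rational point, a cut of an earlier set, or a join of two earlier sets. The \emph{value} of the program is~$P_s$.

\begin{lemma}\label{LEM:real}
From a payoff program in dimension $m\geq2$ one can construct in polynomial time
\begin{enumerate}
\item[(a)] a deterministic acyclic $m$-player game and demands that are met by a NE if and only if the value is nonempty, and
\item[(b)] a deterministic acyclic $(m+1)$-player game and demands that are met by a SPE if and only if the value is nonempty.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[shorten >=1pt,pl/.style={circle,draw,minimum size=.8cm}]
\node[pl,label=above:$i$,label=left:$\rightarrow$] (v) at (0,0) {$v_r$};
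\node (A) at (1.8,0) {$v_A$};
\node[pl,label=left:$i'$] (w) at (0,-1.5) {$w$};
\node (J) at (1.8,-1.1) {$J_r$};
\node (Jp) at (1.8,-1.9) {$J'_r$};
\path[->] (v) edge (A) (v) edge (w) (w) edge (J) (w) edge (Jp);
\node[pl,label=above:$i$,label=left:$\rightarrow$] (x) at (5,-.8) {$v_r$};
\node[pl,label=above:$i'$] (wa) at (6.7,0) {$w_A$};
\node[pl,label=below:$i'$] (wb) at (6.7,-1.6) {$w_B$};
\node (xa) at (8.6,0) {$v_A$};
\node (xb) at (8.6,-1.6) {$v_B$};
\node (bot) at (8.6,-.8) {$\bot_r$};
\path[->] (x) edge (wa) (x) edge (wb) (wa) edge (xa) (wa) edge (bot) (wb) edge (xb) (wb) edge (bot);
\end{tikzpicture}
\caption{The cut game (left) and the join game (right) of Lemma~\ref{LEM:real}(a).}
\label{fig:gadgets}
\end{figure}

\begin{proof}
Let $M$ bound the absolute values of all numbers in the program, so that $P_r\subseteq[-M,M]^m$ for all~$r$. We create a node $v_r$ for each step, and write $v_A$ and $v_B$ for the nodes of its operands. The initial node is~$v_s$.

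(a) Fix any $K\geq M$, and let $i'$ denote a player other than~$i$. A point becomes a terminal. Cuts and joins become the games in Figure~\ref{fig:gadgets}. All rewards introduced before step $r$ will lie strictly between $-K-2r$ and $M+2r$.

If step $r$ is $\Cut_{i,c}(A)$, the terminal $J_r$ gives $M+2r$ to Player~$i$ and $-K-2r$ to the others, while $J'_r$ gives $c$ to Player~$i$ and $-K-2r-1$ to the others. Identifying terminals with their rewards, we have $E(w)=\{J_r\}$ and $\theta_i(w)=c$. No point of $E(v_A)$ gives Player~$i$ as much as $J_r$ does, so Lemma~\ref{LEM:rec} yields $E(v_r)=\Cut_{i,c}(E(v_A))\cup\{J_r\}$.

If step $r$ is $\Jn_i(A,B)$, the terminal $\bot_r$ gives $-K-2r$ to everybody. Then $E(w_A)=E(v_A)$ and $\theta_i(w_A)=-K-2r$, and likewise for $w_B$. Hence $E(v_r)=\Jn_i(E(v_A),E(v_B))$.

A point $J_q$ differs in every coordinate from every other $J_{q'}$ and from every point of $[-M,M]^m$. It therefore creates no new points in a join. By induction, $E(v_r)$ consists of $P_r$ and some of the points~$J_q$. The demands $(-M,\dots,-M)$ exclude exactly the latter.

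(b) Add a Player~0, whose reward we write last. In $v_r$ she chooses between the terminal $\bot=(-M-1,\dots,-M-1;0)$ and a node $v'_r$, defined as follows. For a point $p$, Player~1 chooses between the terminals $(p;1)$ and $(p;0)$. For $\Cut_{i,c}(A)$, Player~$i$ chooses between $v_A$ and the terminal $(c,\dots,c;0)$. For $\Jn_i(A,B)$, Player~$i$ chooses between $v_A$ and~$v_B$.

We claim that $\bot\in E(v_r)$ and $\{x\mid(x;1)\in E(v_r)\}=P_r$. By induction the operands have threat value $-M-1$ for Players~$1,\dots,m$. In all three cases $E(v'_r)$ thus has a point with last coordinate~0, which implies $\bot\in E(v_r)$. A convex combination has last coordinate~1 only if all points of positive weight do, so the second claim follows from Lemma~\ref{LEM:rec}. We use the demands $(-M,\dots,-M;1)$.
\end{proof}

We next bring mixed sentences into a bounded form. A \emph{shared formula} is a list of formulas, each of which is an atom, a conjunction $\psi\wedge\chi$ of earlier formulas, or $\exists x\,\psi$ for an earlier formula~$\psi$. It stands for its last entry. The atoms are $x=1$, $x=\frac12$, $x=y$, $x+y=z$, and $xy=z$. A variable may be quantified several times.

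\begin{lemma}\label{LEM:bounded}
From a mixed sentence one can construct in polynomial time a shared formula without free variables that is true over the domain $[-1,1]$ if and only if the sentence is true.
\end{lemma}
\begin{proof}
Using additional existential variables, rewrite the quantifier-free part as a conjunction of atoms $x=1$, $x+y=z$, and $xy=z$ in the usual way (cf.~\cite{SS}). Replace each $\forall x\,\psi$ by $\exists x(x+x=x\wedge\psi)\wedge\exists x(x=1\wedge\psi)$, sharing~$\psi$. This gives an equivalent shared formula $\Psi$ over $\RR$, say with $\ell$ entries. It unfolds to a system of at most $N=2^\ell$ equations of degree at most~2, in at most $N$ variables, with integer coefficients of absolute value at most~2. Any solvable system of this kind has a solution with all coordinates of absolute value at most $2^{2^{N^c}}$, for an absolute integer constant $c$~\cite{BR}. Let $k=c\ell$ and $\varepsilon=2^{-2^{2^k}}$.

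We define $\varepsilon$ by repeated composition, in the manner of Davenport and Heintz~\cite{DH}. With new variables $f,g,h$, let $\Phi_0$ be $f\cdot f=g$ and
\[
\Phi_{j+1}=\exists h\,\bigl(\exists g\,(g=h\wedge\Phi_j)\wedge\exists f\,(f=h\wedge\Phi_j)\bigr)\enspace .
\]
Over $[-1,1]$, the formula $\Phi_j$ says that $g=f^{2^{2^j}}$. So $\exists f(f=\frac12\wedge\Phi_k)$ says that $g=\varepsilon$.

Now scale all variables of $\Psi$ by $\varepsilon$. That is, replace $x=1$ by $x=g$, and $xy=z$ by $\exists h(xy=h\wedge gz=h)$. Conjoin the definition of $g$ and quantify~$g$. A solution over $[-1,1]$ gives a solution of $\Psi$ on division by~$\varepsilon$. Conversely, if $\Psi$ is true it has a solution bounded by $1/\varepsilon$, which scales into $[-1,1]$.
\end{proof}

A join forces its operands to agree in one coordinate, whereas a conjunction needs agreement in all coordinates. We achieve this by copying the coordinates one at a time.

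\begin{lemma}\label{LEM:formula}
From a shared formula without free variables one can construct in polynomial time a payoff program whose value is nonempty if and only if the formula is true over $[-1,1]$.
\end{lemma}
\begin{proof}
By introducing copies we may assume that each product atom has three distinct variables. Let the variables be $x_1,\dots,x_n$. We use data coordinates $1,\dots,n$, scratch coordinates $n+1,\dots,2n$, a control coordinate $\kappa$, and a coordinate~0 that is zero in all points. Each coordinate also has a partner that always holds its negative and that we leave implicit. Two cuts then implement $\Slice_{i,c}(A)=\{a\in A\mid a_i=c\}$, and repeated use of $\Jn_0$ gives the convex hull of any list of points.

Suppose $A$ and $B$ have control coordinate zero. Then
\[
\Slice_{\kappa,\pm1}(\Jn_0(A,\{\pm2e_\kappa\}))=\tfrac12A\pm e_\kappa\enspace,
\]
so for $i\neq\kappa$ we can compute
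\[
A\oplus_iB:=\Slice_{\kappa,0}\bigl(\Jn_i(\tfrac12A-e_\kappa,\tfrac12B+e_\kappa)\bigr)=\{\tfrac14(a+b)\mid a\in A,\ b\in B,\ a_i=b_i\}\enspace .
\]

Let $S_\psi\subseteq[-1,1]^n$ be the set of assignments satisfying~$\psi$. For each entry $\psi$ we compute $\sigma S_\psi$ in the data coordinates, with all other coordinates zero, for a known scale $\sigma=4^{-d}$. The operation $A\oplus_0\{0\}$ divides the scale by~4, so any two scales can be made equal.

\emph{Quantifiers.} Let $A=\sigma S_\psi$ and $I=[-\sigma e_i,\sigma e_i]$. Then
\[
\Slice_{i,0}(A\oplus_0I)\oplus_0\tfrac14I=\tfrac{\sigma}{16}S_{\exists x_i\psi}\enspace .
\]

\emph{Conjunctions.} Let $A=\sigma S_\psi$, $B=\sigma S_\chi$, and $I_i^\pm=\{t(e_i\pm e_{n+i})\mid -1\leq t\leq1\}$. Applying $\oplus_iI_i^\pm$ to a point with $i$th coordinate $t$ halves that coordinate, divides the others by~4, and then adds $\pm t/4$ to coordinate $n+i$. Apply $\oplus_1I_1^+,\dots,\oplus_nI_n^+$ in turn to $A$, and $\oplus_1I_1^-,\dots,\oplus_nI_n^-$ to~$B$. With $\rho=4^{-n}\sigma$, the results in the data and scratch coordinates are
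\[
\{\rho(2a,a)\mid a\in S_\psi\}\quad\text{and}\quad\{\rho(2b,-b)\mid b\in S_\chi\}\enspace .
\]
Combine these by $\oplus_0$ and slice every scratch coordinate at zero. This forces $a=b$ and leaves $\rho S_{\psi\wedge\chi}$.

\emph{Atoms.} It suffices to compute the solutions in which all variables outside the atom are zero, since the quantifier construction then frees those variables. For a linear atom this set is a polytope with a bounded number of vertices. For $x_ix_j=x_k$ it is, in coordinates $(i,j,k)$,
\[
\Jn_i\bigl(\{(t,-1,-t)\mid -1\leq t\leq1\},\ \{(t,1,t)\mid -1\leq t\leq1\}\bigr)\enspace .
\]

Each entry increases the largest exponent $d$ by $O(n)$, so the program has polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:complete}]
Hardness follows from Lemmas~\ref{LEM:bounded}, \ref{LEM:formula}, and~\ref{LEM:real}.

For membership we write a mixed sentence that chooses $x\geq L$ and verifies the claim $x\in E(v)$, for the initial node $v$, in $|V|$ rounds. Nodes are encoded by 0/1 variables. At a terminal the claim is checked directly. Otherwise, existential variables give a distribution $\lambda$ on $\Nout(v)$ and a vector $x^w$ for each successor, subject to $x=\sum_w\lambda_wx^w$. At a chance node we require $\lambda=\pi_v$. At a Player~$i$ node we require, for NE, that $x_i\geq\theta_i(w)$ for all successors and $x^w_i=x_i$ whenever $\lambda_w>0$. These threat values are precomputed. For SPE we require instead that $x^w_i\leq x_i$ for all successors.

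Boolean universal variables then select a successor $w$, which for NE must have $\lambda_w>0$, and the next round verifies $x^w\in E(w)$. After a terminal or an illegal selection, later rounds impose no condition. The sentence has polynomial length, and it is correct by Lemma~\ref{LEM:rec}.
\end{proof}

\section{\texorpdfstring{\NEXP}{NEXP}-Hardness for Three Players}

The preceding reduction spends several players on each variable. We now show that a fixed number of players, indeed three, already gives \NEXP-hardness.

\begin{theorem}\label{THM:three}
The payoff demand problem for NE is \NEXP-hard for deterministic acyclic 3-player games. For SPE it is \NEXP-hard for deterministic acyclic 4-player games.
\end{theorem}

By Lemma~\ref{LEM:real} it suffices to prove that nonemptiness is \NEXP-hard for payoff programs in dimension~3. We first give a hard arithmetic problem, and then simulate it geometrically.

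\subsection{Circuits with Sums and Reciprocals}

A \emph{set circuit} is a list of gates, each computing a nonempty finite subset of $\QQ$. A gate is an explicit set of one or two numbers, or has the form $\alpha S$, $S+T$, or $1/S$, for earlier gates $S,T$ and $\alpha\in\QQ$. For an integer $H\geq2$, the circuit is \emph{$H$-bounded} if all its sets lie in $[-H,H]$, all scalars satisfy $1/H\leq|\alpha|\leq H$, and reciprocals are taken only of subsets of $[1/H,H]$.

\begin{lemma}\label{LEM:circuit}
For every language in \NEXP\ one can compute from a word, in polynomial time, an integer $H$ and an $H$-bounded set circuit whose last gate contains $0$ if and only if the word is in the language.
\end{lemma}
\begin{proof}
We begin with two derived operations. Suppose a gate computes a singleton $\{c\}$ with $c\geq1$. For $a\geq2$, a form of Hua's identity~\cite{Hua} reads
\begin{equation}\label{EQ:hua}
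c^2a=c+\Bigl(\bigl(c-a^{-1}\bigr)^{-1}-c^{-1}\Bigr)^{-1}\enspace .
\end{equation}
The numbers inverted are $a$, $c$, $c-1/a\geq\frac12$, and $1/(c(ca-1))\geq1/(c^2a)$. Since $a$ occurs only once on the right, the identity computes $c^2S$ from any gate $S\subseteq[2,\infty)$. For $S\subseteq[0,\infty)$ we use $c^2S=c^2(S+2)-c^2\{2\}$. Next, from a singleton $\{w\}$ with $w\geq2$ we compute $c=1/(w-1)$ and then
\begin{equation}\label{EQ:pair}
\{0,w\}=(c+1)^2\cdot\frac{1}{c+\{0,1\}}-(c+1)\enspace .
\end{equation}

We reduce from the following \NEXP-complete problem~\cite{vEB,Sch}. We are given $n$ in unary, a set $\mathcal T$ of square tile types with colored sides, and a seed $t_0\in\mathcal T$. With $N=2^n$, we ask for a tiling of the $N\times N$ square in which adjacent sides match, the boundary is white, and $t_0$ is in the top left corner. Let the colors be $0,\dots,k-1$, with $0$ for white. We may assume that the left side of $t_0$ is white. Add to $\mathcal T$ a copy of $t_0$ whose left side has the new color~$k$. It is now equivalent to ask for a tiling whose boundary is white except for the left side of the top left cell, which has color~$k$.

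Let $(i,j)$, for $0\leq i,j<N$, be the cell in column $i$ and row $j$, counted from the top left. Put $C=6k+2$ and define, for $t\in\mathcal T$ and for arrays $b=(b_{ijt})$ of bits, the polynomials
\begin{align*}
w_t(Z)&=C+Z\bigl(\mathrm{right}(t)Z^3-\mathrm{left}(t)\bigr)+Z^2\bigl(\mathrm{bottom}(t)Z^{6N}-\mathrm{top}(t)\bigr)\enspace,\\
F_b(Z)&=kZ+\sum_{0\leq i,j<N}Z^{3i+6Nj}\Bigl(\sum_tb_{ijt}w_t(Z)-C\Bigr)\enspace .
\end{align*}
The numbers $3i+6Nj$, for $0\leq i,j\leq N$, are distinct multiples of~3. The coefficients of $F_b$ in degrees divisible by~3 therefore vanish exactly when $b$ selects one tile for each cell. In that case the coefficients in degrees $1$ modulo~3 are the color differences across vertical sides, and those in degrees $2$ modulo~3 are the differences across horizontal sides, in both cases including the boundary. So $F_b$ is the zero polynomial exactly when $b$ describes a valid tiling.

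Let $Q=24N^2C|\mathcal T|$, $\xi=1+1/Q$, and $X=\xi^2$. The coefficients of $F_b$ are integers of absolute value at most $C|\mathcal T|$, and $X$ has denominator $Q^2$ in lowest terms. By the rational root theorem, $F_b(X)=0$ only if $F_b$ is the zero polynomial. It remains to compute the set of all values $F_b(X)$.

All exponents above are at most $12N^2$, and $1\leq X^d<3$ for $0\leq d\leq12N^2$. In particular $2\leq w_t(X)\leq2C$. For any such $d$ we compute $\{\xi^d\}$ with $O(n)$ gates, by squarings using~\eqref{EQ:hua} and multiplications by the scalar~$\xi$. Then~\eqref{EQ:hua} lets us multiply any nonnegative set by $X^d=(\xi^d)^2$. We may thus compute the singletons $\{w_t(X)\}$, and by~\eqref{EQ:pair} the set $R=\sum_t\{0,w_t(X)\}$.

Start from $S=R$, and replace $S$ by $S+X^dS$ for each $d=3\cdot2^h$ and each $d=6N\cdot2^h$, where $0\leq h<n$. These $2n$ doublings give $\sum_{i,j}X^{3i+6Nj}R$, in which each cell chooses its own element of~$R$. Subtract the singleton obtained by the same doublings from $\{C\}$, and add $kX$. The result is the set of all $F_b(X)$.

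Every use of~\eqref{EQ:hua} has $c\leq3$ and $a\leq Q+2$, and every use of~\eqref{EQ:pair} has $1/(2C)\leq c\leq1$. The circuit is therefore $H$-bounded for $H=Q^2$.
\end{proof}

\subsection{Arithmetic in Three Dimensions}

Our gadgets are built from the operation
\[
\Fan_{i,j}(A,p,h)=\Cut_{j,h}(\Jn_i(A,\{p\}))\enspace .
\]
We use it only when $a_j<h<p_j$ for all $a\in A$. The cut then removes $A$ itself. What remains is the apex $p$ and the parts with $x_j\geq h$ of the segments $[a,p]$, for those $a\in A$ with $a_i=p_i$. In game terms, Player~$j$ insists that the terminal $p$ be used, and Player~$i$ mixes it with a continuation only if she is indifferent between them.

Let $(i,j,k)$ be a permutation of $(1,2,3)$, let $o\in\QQ^3$, and let $\sigma>0$ be rational. We say that $A\subseteq\RR^3$ \emph{displays} a finite, possibly empty, set $S\subseteq\QQ$ with \emph{axes} $(i,j,k)$, \emph{origin} $o$, and \emph{scale} $\sigma$ if
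\[
A\subseteq\{x\mid x_j=o_j\}\quad\text{and}\quad A\cap\{x\mid x_i=o_i\}=\{o+\sigma ae_k\mid a\in S\}\enspace .
\]
For $\alpha>0$ the same set displays $\alpha S+\gamma$, with scale $\sigma/\alpha$ and origin $o-(\sigma\gamma/\alpha)e_k$. In the next three lemmas, a display is \emph{obtained} if it is computed by a constant number of program steps whose numbers depend only on the stated parameters.

The first gadget, the \emph{turn}, moves a display.

\begin{lemma}\label{LEM:turn}
Let $A$ display $S$ with axes $(i,j,k)$, origin $o$, and scale $\sigma$. If $o'_i=o_i$, $o'_j>o_j$, and $0<\sigma'<\sigma$, we obtain a display of $S$ with axes $(j,i,k)$, origin $o'$, and scale~$\sigma'$.
\end{lemma}
\begin{proof}
Let $t=\sigma'/\sigma$ and define $p$ by $o'=to+(1-t)p$. Then $p_i=o_i$ and $p_j>o'_j$. The set $\Fan_{i,j}(A,p,o'_j)$ lies in the plane $x_i=o_i$. It meets the plane $x_j=o'_j$ in the points $t(o+\sigma ae_k)+(1-t)p=o'+\sigma'ae_k$, for $a\in S$.
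\end{proof}

The second gadget takes reciprocals by reading a fan along its other axis.

\begin{lemma}\label{LEM:recip}
Let $A$ display $S$ with axes $(i,j,k)$, origin $o$, and scale $\sigma$, where $\epsilon S\subseteq[1/H,H]$ for a given sign $\epsilon\in\{-1,1\}$. We obtain a display of $\{-1/|a|\mid a\in S\}$ with axes $(k,i,j)$, origin $o'=o+2e_j+\frac{\epsilon\sigma}{2H}e_k$, and scale $1/H$.
\end{lemma}
\begin{proof}
Let $p=o+2e_j$. The set $\Fan_{i,j}(A,p,o_j+1)$ lies in the plane $x_i=o_i$. It consists of $p$ and the points $p+t(\sigma ae_k-2e_j)$, for $a\in S$ and $0\leq t\leq\frac12$. Such a point has $x_k=o'_k$ exactly when $t=1/(2H|a|)$. This value is at most $\frac12$, and it gives the point $o'-e_j/(H|a|)$.
\end{proof}

Repeated applications take $S\subseteq[1/H,H]$ to $-1/S,\,-S,\,-1/S,\dots$, and every third application restores the axes. Three applications thus give $-1/S$, and six give $-S$, with the original axes. To negate an arbitrary $S\subseteq[-H,H]$, we negate $S+2H$, with $3H$ in place of $H$, and translate back. We can therefore simulate the gates $\alpha S$ and $1/S$.

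The third gadget adds two sets by joining two fans that lie in parallel planes.

\begin{lemma}\label{LEM:sum}
Let $A$ and $B$ display nonempty sets $S,T\subseteq[-H,H]$, both with axes $(1,2,3)$, origin $o$, and scale $\sigma$. We obtain a display of $S+T$ with axes $(1,2,3)$, scale $\sigma/32$, and an origin whose first two coordinates are $o_1+\frac74$ and $o_2+2$.
\end{lemma}
\begin{proof}
Cuts and joins commute with increasing affine changes of the individual coordinates. We may thus work in the coordinates
\[
(x,y,z)=\Bigl(x_1-o_1,\ x_2-o_2,\ \frac{x_3-o_3}{2H\sigma}+\frac32\Bigr)\enspace .
\]
Here $A$ and $B$ display $S'=\frac{S}{2H}+\frac32$ and $T'=\frac{T}{2H}+\frac32$ with origin~0 and scale~1. Both are subsets of $[1,2]$. Below, $a$ ranges over $S'$, $b$ over $T'$, and $t,\lambda$ over $[0,1]$. Compute
\begin{align*}
A_1&=\Fan_{1,2}(A,(0,2,0),1)=\{(0,\,2-t,\,ta/2)\}\enspace,\\
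B_1&=\Fan_{1,2}(B,(0,6,0),3)=\{(0,\,6-3t,\,tb/2)\}\enspace,\\
A_2&=\Fan_{2,1}(A_1,(2,1,0),1)=\{(2-t,\,1,\,ta/4)\}\enspace,\\
B_2&=\Fan_{2,1}(B_1,(2,3,0),1)=\{(2-t,\,3,\,tb/4)\}\enspace,\\
D&=\Jn_1(A_2,B_2)=\{(2-t,\,1+2\lambda,\,t((1-\lambda)a+\lambda b)/4)\}\enspace .
\end{align*}
The set $D'=\Cut_{3,1/4}(D)$ keeps all points with $t=1$ and no point with $t<\frac12$. In particular it lies in $x\leq\frac32$. Its points with $y=2$ have the form $(2-t,2,t(a+b)/8)$, and for fixed $a$ and $b$ these lie on a line through $(2,2,0)$. Hence
\[
\Fan_{2,1}(D',(2,2,0),\tfrac74)=\{(2-t,\,2,\,t(a+b)/8)\mid 0\leq t\leq\tfrac14\}\enspace .
\]
This set lies in the plane $y=2$ and meets $x=\frac74$ in the points with $z=(a+b)/32$. Returning to the original coordinates gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:three}]
We simulate the $H$-bounded circuit of Lemma~\ref{LEM:circuit}. For $\ell\geq1$, say that a display has \emph{level} $\ell$ if it has axes $(1,2,3)$, origin $(\ell,\ell,0)$, and scale $H^{-\ell}$. Two turns bring any display with axes $(1,2,3)$, origin $o$, and scale $\sigma$ to level $\ell$, provided that $\ell>\max(o_1,o_2)$ and $H^{-\ell}<\sigma$.

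An input $\{c,c'\}$ is displayed at level~1 by $\Jn_3(\{(1,1,c/H)\},\{(1,1,c'/H)\})$. For any other gate, bring its operands to a common level $\ell$ and apply the constructions above. The resulting display has axes $(1,2,3)$, an origin with $o_1,o_2\leq\ell+O(1)$, and scale at least $H^{-\ell-O(1)}$. Two turns bring it to level $\ell+O(1)$. All levels are thus linear in the number of gates. Each number in the program results from a constant number of arithmetic operations on levels $\ell$, powers $H^{\ell}$, and constants of the circuit. The program is therefore constructed in polynomial time.

It remains to test whether the last set $S$ contains~0. Writing $o$ for the current origin, $\Cut_{3,o_3}$ turns a display of $S$ into one of $S\cap[0,\infty)$. Negating and cutting again gives a display $A$ of $S\cap\{0\}$. Finally,
\[
\Cut_{3,o_3-1}\bigl(\Fan_{1,2}(A,\,o+(0,2,-2),\,o_2+1)\bigr)
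\]
equals $\{o+(0,1,-1)\}$ if $0\in S$, and is empty otherwise. Lemma~\ref{LEM:real} completes the proof.
\end{proof}

\subsection{Approximation and Rational Equilibria}

The hardness persists if we only want a rough estimate of the best NE payoff of one player.

\begin{corollary}
Fix $0<\eta<\frac12$. For deterministic acyclic 3-player games with rewards in $[0,1]$, it is \NEXP-hard to distinguish the case where some NE gives Player~1 at least $1-\eta$ from the case where every NE gives Player~1 at most~$\eta$.
\end{corollary}
\begin{proof}
Append $\Cut_{2,-M}$ to the program before applying Lemma~\ref{LEM:real}(a). This leaves the value unchanged. Every point $J_q$ that remains in $E(v_s)$ now comes from a cut in coordinate~2, and gives Player~1 less than $-K$. Her best NE payoff is thus at least $-M$ if the value is nonempty, and less than $-K$ otherwise. All rewards lie in $[-K-2s-1,M+2s]$. Choose $K\geq(2M+2s+1)/\eta$ and map this interval affinely onto $[0,1]$.
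\end{proof}

Nor does the hardness depend on irrational probabilities. Excluding them gives a problem that is complete for \NEXP.

\begin{corollary}
Fix $m\geq3$. Given an acyclic $m$-player game, payoff demands, and an integer $b$ in binary, it is \NEXP-complete to decide whether the demands are met by a NE whose probabilities are rationals of at most $b$ bits. This holds also for deterministic games.
\end{corollary}
\begin{proof}
For membership, guess the profile on the exponentially large unfolding of the game, and compute payoffs and best replies exactly by backward induction.

For hardness, consider a positive instance from the proof of Theorem~\ref{THM:three}, adding idle players if $m>3$. The point in its value is derived from the points of the program by convex combinations of two points at a time. In each of them, one weight is $\frac12$, $\frac14$, the ratio $\sigma'/\sigma$ of a turn, or the number $1/(2H|a|)$ of Lemma~\ref{LEM:recip}. A displayed number $a$ is the value of an arithmetic expression of polynomial depth, so it has at most exponentially many bits. In the NE given by Lemmas~\ref{LEM:rec} and~\ref{LEM:real}, the players randomize only with these weights, and they use pure strategies after a deviation. An exponentially large $b$ thus suffices.
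\end{proof}

\section{Equilibria in Two-Player Games}

With two players all mixing takes place along lines parallel to the axes, and payoffs with exponentially many bits are never needed.

\begin{theorem}\label{THM:two}
For acyclic 2-player games the payoff demand problem is \PSPACE-complete, and for deterministic acyclic 2-player games it is solvable in polynomial time. This holds for both NE and SPE.
\end{theorem}

The statement on deterministic games is essentially due to Littman et al.~\cite{LRTZ}, whose representation of payoff sets by rectangles we also use for the \PSPACE\ upper bound.

For the lower bound we use games in which every terminal $(x,y)$ has $x+y\leq0$. A node $v$ \emph{carries} a finite set $S$ at scale $\sigma>0$ if, for both NE and SPE, the points of $E(v)$ with $x+y=0$ are exactly $\sigma(a,-a)$, for $a\in S$. A convex combination lies on this line only if all its points of positive weight do. Lemma~\ref{LEM:rec} therefore gives the following three gadgets.

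\emph{Pairs} (cf.~\cite{LRTZ,HS}). Let $c\leq d$. Player~1 takes the terminal $(c,-c)$ or passes to Player~2, who chooses between $(d,-d)$ and $(c,-d)$. This carries $\{c,d\}$ at scale~1.

\emph{Sums.} Let $v$ and $v'$ carry $S$ and $T$ at scales $\sigma$ and $\sigma'$, and let $\rho$ be the largest integer power of two below $\min(\sigma,\sigma')/2$. A chance node moves to $v$ with probability $\rho/\sigma$, to $v'$ with probability $\rho/\sigma'$, and otherwise to $(0,0)$. This carries $S+T$ at scale~$\rho$.

\emph{Filters.} Let $v$ carry $S$ at scale $\sigma$. Before play enters $v$, Player~1 may leave to $\sigma(c,-c-1)$ and Player~2 may leave to $\sigma(d-1,-d)$. This carries $S\cap[c,d]$ at scale~$\sigma$.

\begin{proof}[Proof of Theorem~\ref{THM:two}]
We define a family $\mathcal R(v)$ of possibly degenerate rectangles $I\times J$ whose union is $E(v)$. For a terminal it consists of the point $u(v)$. For a chance node it consists of all $\sum_w\pi_v(w)R_w$ with $R_w\in\mathcal R(w)$. For a Player~1 node, let $\Theta=[\max_w\theta_1(w),\infty)$. We take the nonempty sets among
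\[
(I\cap\Theta)\times J\qquad\text{and}\qquad(I\cap I'\cap\Theta)\times\conv(J\cup J')\enspace,
\]
where $I\times J\in\mathcal R(w)$ for a successor $w$, and $I'\times J'\in\mathcal R(w')$ for a successor $w'\neq w$. Player~2 nodes are symmetric. The union is $E(v)$ by Lemma~\ref{LEM:rec}, since a convex combination of collinear points is a convex combination of two of them.

Let $D_v$ be the product of the denominators of all rewards and of the probabilities on all chance arcs reachable from~$v$. By induction, the corner coordinates in $\mathcal R(v)$ and the threat values of $v$ are multiples of $1/D_v$. They thus have polynomially many bits. We decide whether $R\in\mathcal R(v)$ by cycling through all candidate rectangles for the successors and testing these recursively. The threat values for SPE are found in the same way. The recursion has depth at most $|V|$ and so uses polynomial space. The demands can be met exactly when the upper right corner of some rectangle of the initial node meets them. In a deterministic game every corner coordinate is a terminal reward. There are then $O(|V|^4)$ candidate rectangles, and all families can be computed bottom-up in polynomial time.

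For hardness we reduce from quantified subset sum, which asks whether
\[
Q_1x_1\cdots Q_nx_n\in\{0,1\}:\ \sum_iw_ix_i=W
\]
holds for given integers $w_i$ and~$W$. This is \PSPACE-complete, by applying the usual reduction from satisfiability to subset sum to a quantified Boolean formula (cf.~\cite{Tr}). Let $\beta=2^{n+1}$, and let $N_k=2^q$, where $q$ is the number of universal quantifiers among $Q_{k+1},\dots,Q_n$. Define
\begin{align*}
S_n&=\Bigl(\sum_{i=1}^n\{0,\beta^i+w_i\beta^{n+1}\}-W\beta^{n+1}\Bigr)\cap[0,\beta^{n+1}-1]\enspace,\\
S_{k-1}&=\begin{cases}
(S_k+\{0,-N_k\beta^k\})\cap I_k&\text{if }Q_k=\exists,\\
(S_k\cap I_k)+\bigl((S_k-N_k\beta^k)\cap I_k\bigr)&\text{if }Q_k=\forall,
\end{cases}
\end{align*}
where $I_k=[0,\beta^k-1]$. The three gadgets give in polynomial time a node carrying~$S_0$.

We claim that every element of $S_k$ has the form $\sum_{i=1}^kd_i\beta^i$ with integer digits $0\leq d_i\leq N_k$. Moreover, for $x\in\{0,1\}^k$, the number $N_k\sum_{i=1}^kx_i\beta^i$ lies in $S_k$ exactly when the rest of the sentence is true after fixing~$x$. Both claims are clear for $k=n$. In the inductive step the filters select the elements whose leading digit $d_k$ is $0$ or $N_k$, and this digit is removed. That settles the existential case. In the universal case the sum has no carries, and one of its digits is $0$ or $2N_k$ only if the digits added are both $0$ or both~$N_k$. The two summands must therefore encode the same $x_1,\dots,x_{k-1}$, with $x_k=0$ and $x_k=1$ respectively. This proves the claims. The sentence is thus true exactly when $0\in S_0$, that is, when the demands $(0,0)$ can be met.
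\end{proof}

\subsection{Concurrent Games}

The upper bound of Theorem~\ref{THM:two} relies on perfect information. A \emph{concurrent} acyclic game may also have nodes where the players choose actions simultaneously. The actions are then observed and determine the successor.

\begin{theorem}
The payoff demand problem is \NEXP-hard for concurrent acyclic 2-player games with chance nodes, for both NE and SPE.
\end{theorem}
\begin{proof}
We simulate the circuit of Lemma~\ref{LEM:circuit} by nodes that carry its sets. We also maintain that from a node carrying $S$ at scale $\sigma$, Player~1 can guarantee $\sigma\min S$ and Player~2 can guarantee $-\sigma\max S$. The pair gadget has this property and the sum gadget preserves it. Multiplication by $\alpha>0$ only changes the scale. Along with each node we build its mirror image, with the two players exchanged, which carries $-S$.

For a reciprocal gate $1/S$, let $\delta=1/(2H)$ and let $v$ carry the set $S-\delta$ of positive numbers at scale~$\sigma$. Create a node where each player has actions 1 and~2. The pair $(1,1)$ leads to $v$, the pair $(2,2)$ to the terminal $\sigma(\delta,-\delta)$, and the other pairs to $(0,0)$.

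Player~1 can guarantee a positive payoff, so any equilibrium payoff $(x,y)$ has $x>0$ and hence $y<0$. Player~1 must use both actions, as otherwise Player~2 could get~0. Both actions then give her $x>0$, so Player~2 uses both actions as well. Thus $v$ is reached with positive probability, and the continuation there is an equilibrium. We have $x+y=0$ exactly when its payoff is $\sigma(a-\delta,\delta-a)$ for some $a\in S$. In that case the first move is the zero-sum diagonal matrix game with entries $\sigma(a-\delta)$ and $\sigma\delta$, whose value is $\sigma(\delta-\delta^2/a)$. Conversely, optimal play in this matrix game followed by the continuation is an equilibrium.

The new node therefore carries $\delta-\delta^2/S$. The guarantees are preserved, since the value increases with~$a$. Translating, mirroring, and changing the scale gives $1/S$. At the last gate we use the demands $(0,0)$.
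\end{proof}

\section{Conclusion}

We have shown that the payoff demand problem for general NE in acyclic games is \MAR-complete, that it is \PSPACE-complete for two players, and that it is \NEXP-hard from three players on. Two questions are left open. First, our proof of \MAR-hardness uses an unbounded number of players. For fixed $m\geq3$ we place the problem between \NEXP\ and \MAR, and these bounds are known to match only under an assumption such as $\cETR=\NP$. We also do not know whether \MAR\ is all of succ-\cETR. Second, our proof of \NEXP-hardness for SPE uses a fourth player, so for SPE in 3-player perfect information games we obtain only \PSPACE-hardness.

\end{document}
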